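\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\sc Cohomological invariants of finite classical groups at the defining prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
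\maketitle

\begin{abstract}
The stable cohomology of a finite group is the part of its cohomology
that can be seen in the Galois cohomology of extensions of $\C$.
For groups of Lie type, few nonzero classes are known when the
coefficients have the same characteristic as the group.
We show that over every finite field there are simple groups of
arbitrarily large rank that carry such classes.
They come from a multiplicative family of characteristic classes built
out of the de Rham complex, and their degrees grow linearly with the rank.
The members of degree two account for the exceptional Schur multipliers of
$PSL_3(4)$, $PSU_4(3)$ and $PSU_6(2)$, taken modulo the defining prime.
\end{abstract}

\section{Introduction}

We construct mod $p$ cohomological invariants, over the complex numbers,
for finite classical groups of characteristic $p$ and arbitrarily large rank.
Let $G$ be a finite group. A class $\alpha\in H^*(G;\F_p)$ is
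\emph{negligible} if $\rho^*\alpha=0$ for every field $K\supset\C$ and every
continuous homomorphism $\rho\colon\Gal(\bar K/K)\to G$.
The quotient $H_s^*(G)$ of $H^*(G;\F_p)$ by the negligible classes is
Bogomolov's \emph{stable cohomology}~\cite{Bog}. Its elements are
cohomological invariants of $G$ in the sense of Serre~\cite{GMS}.
(The word ``stable'' does not refer to letting a rank tend to infinity.)

Among the simple groups, the alternating groups were treated by Bogomolov
and B\"ohning~\cite{BBalt}. Groups of Lie type were studied by Bogomolov,
Petrov and Tschinkel~\cite{BPT}, with a base field of positive characteristic
in place of $\C$; see also~\cite{TY} for special linear groups, and
\cite{BBiso} for linear groups at odd primes other than the characteristic.
Over a base field of characteristic $p$, mod $p$ Galois cohomology vanishes
above degree one, so the defining prime contributes nothing for a simple group.
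Over $\C$ this argument is unavailable, but examples are scarce.
In degree two they come from the finitely many exceptional Schur multipliers,
and there are examples of small rank such as $SL_2(2^r)$.

To our knowledge, there was no $q$ for which nonzero classes were known in
arbitrarily large rank. This left open whether groups of Lie type of large
rank have any stable cohomology at their defining prime.
We show that they do, over every finite field.

\begin{thm}[see Theorem~\ref{thm:main}]\label{intro1}
Let $q=p^r$ and $n=m(p+1)$ with $m\geq1$. Put
\[
G=\begin{cases}PSL_n(q)&\text{if $r$ is even},\\
PSU_n(q)&\text{if $r$ is odd}.\end{cases}
\]
Then
\[ \dim_{\F_p} H_s^{rm(p-1)}(G)\geq2. \]
\end{thm}
\noindent
These groups are simple except for $PSU_3(2)$. The degree equals two for
exactly three of them, namely $PSL_3(4)$, $PSU_4(3)$ and $PSU_6(2)$.
The $p$-parts of their Schur multipliers are $(\Z/4)^2$, $(\Z/3)^2$ and
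$(\Z/2)^2$~\cite{Atlas}, so the bound is attained in these cases.
Thus three apparently isolated central extensions belong to one infinite family.

For orthogonal groups the parity of $r$ plays no role:

\begin{thm}[see Theorem~\ref{thm:orth}]\label{intro2}
Let $q=p^r$ be odd and let $n=m(p+1)$ with $m\geq1$. For both signs,
\[ H_s^{rm(p-1)}\bigl(P\Omega_n^{\pm}(q)\bigr)\neq0. \]
\end{thm}
\noindent
Here the degree two case includes the triple cover of
$\Omega_4^-(3)\cong A_6$.
A separate and shorter argument gives a linear example over every finite field:

\begin{thm}[see Theorem~\ref{thm:transfer}]\label{intro3}
Let $q=p^r$ and $n=\max\{2,p-1\}$. Then $H_s^{r(n-1)}(PSL_n(q))\neq0$.
\end{thm}

The classes behind Theorems~\ref{intro1} and~\ref{intro2} start from an
extension between $\Lambda^{pm}V$ and the Frobenius twist of $\Lambda^mV$,
supplied by the de Rham complex. Such extensions are familiar from functor
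cohomology~\cite{FLS,FS,FFSS}, and the case $m=1$ plays a central role in the
work of Petrov~\cite{Petrov}.
When $\dim V=m(p+1)$, the representation $\Lambda^{pm}V$ of $SL(V)$ is dual to
$\Lambda^mV$. We can therefore compose $r$ twisted copies of the extension in
a cycle and take a trace. The passage from extensions involving Frobenius
twists to the cohomology of the finite group is in the spirit of Bendel, Nakano
and Pillen~\cite{BNP}. What makes our trace useful is that it is multiplicative
under direct sums, and that for $m=1$ it can be evaluated on a torus.

We do not compute the whole stable cohomology of these groups, and we do not
decide Bogomolov's conjecture on their unramified cohomology.
Remark~\ref{rk:open} lists what the method leaves open.

The sections are arranged as follows.
Section~\ref{sec:classes} states the properties of the characteristic classes
and constructs them. Section~\ref{sec:sums} proves the direct sum formula, and
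Section~\ref{sec:heis} evaluates the first class on a Heisenberg group.
Sections~\ref{sec:main} and~\ref{sec:orth} deduce Theorems~\ref{intro1}
and~\ref{intro2}. Section~\ref{sec:transfer} proves Theorem~\ref{intro3}.

\subsection*{Conventions}
We fix a prime $p$, an integer $r\geq1$ and an algebraic closure $k$ of $\F_p$,
and we put $q=p^r$. Cohomology has coefficients in $k$ unless another module
is shown, while $H_s^*$ is always taken over $\F_p$.
For algebraic groups, cohomology means rational cohomology, computed by
polynomial cochains~\cite[I.4]{Jantzen}. It maps to the cohomology of any
abstract group of $k$-points by restriction of cochains.
We write $g^{(p)}$ for the matrix obtained by raising the entries of $g$ to the
$p$-th power, and $V^{(1)}$ for the Frobenius twist of a representation $V$.

\section{Characteristic classes}\label{sec:classes}

Give $k^{p+1}$ the basis $e,w_1,\dots,w_{p-1},f$, and let $J$ be the
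permutation matrix that exchanges $e$ and $f$ and fixes the $w_i$.
For $m\geq1$, let $V$ be the sum of $m$ copies of $k^{p+1}$, let $n=m(p+1)$ be
its dimension, and again write $J$ for the block sum of $m$ copies of $J$.
Define an endomorphism of $GL(V)$ by
\[ \sigma(g)=J\,\bigl((g^{(p)})^{-1}\bigr)^{\tp}J, \]
and consider the groups of fixed points
\[ \Gamma_m=SL(V)^{\sigma^r},\qquad \widehat\Gamma_m=GL(V)^{\sigma^r}. \]
Since $\sigma^2$ raises all entries to the power $p^2$, the group $\Gamma_m$ is
$SL_n(q)$ when $r$ is even. When $r$ is odd, it is the group $SU_n(q)$ of the
Hermitian form with Gram matrix $J$.

For $m=1$, let $\bH\leq SL(V)$ be the Heisenberg group of matrices
\[
u(b,a,c)=\begin{bmatrix}1&b&c\\0&I&a\\0&0&1\end{bmatrix},
\]
where $b$ is a row and $a$ is a column, both of length $p-1$. The coordinates
$a_i$ and $b_i$ are homomorphisms to the additive group, so they define classes
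in $H^1(\bH)$. The group $\bH$ is preserved by $\sigma$, and
\begin{equation}\label{eq:sigmaH}
\sigma\bigl(u(b,a,c)\bigr)=u(-a^\tp,-b^\tp,ba-c)^{(p)}.
\end{equation}

We collect the properties of our classes before defining them.

\begin{thm}\label{thm:props}
There are classes $\chi_m\in H^{rm(p-1)}(\Gamma_m)$, for $m\geq1$, with the
following properties.
\begin{enumerate}[(i)]
\item \label{p:sum} (Direct sums, Proposition~\ref{prop:sum})
The restriction of $\chi_{m'+m''}$ to the block diagonal subgroup
$\Gamma_{m'}\times\Gamma_{m''}$ is $\pm\chi_{m'}\times\chi_{m''}$.
\item \label{p:heis} (Heisenberg groups, Proposition~\ref{prop:heis})
The restriction of $\chi_1$ to $\Gamma_1\cap\bH$ is a nonzero scalar times
\[ \prod_{j=0}^{r-1}(\sigma^j)^*(b_1b_2\cdots b_{p-1}). \]
\item \label{p:diag} (Diagonal automorphisms, Lemma~\ref{lem:diag})
Conjugation by $\widehat\Gamma_m$ multiplies $\chi_m$ by a character of order
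$p+1$.
\end{enumerate}
\end{thm}

Let $\Omega(V)=S^*V\otimes\Lambda^*V$ be the de Rham complex of the polynomial
ring $S^*V$. It is the direct sum of the subcomplexes $\Omega_u(V)$ of total
degree $u$, whose terms are
\[ \Omega^i_u(V)=S^{u-i}V\otimes\Lambda^iV,\qquad 0\leq i\leq u. \]
We use Cartier's theorem in its $GL(V)$-equivariant form~\cite[\S4]{FS}.
It says that $\Omega_u(V)$ is acyclic if $p\nmid u$, and that
\[ H^i\bigl(\Omega_{p\ell}(V)\bigr)\cong\Omega^i_\ell(V^{(1)}). \]
The isomorphism is multiplicative, and it matches the classes of $v^p$ and
$v^{p-1}dv$ with $v^{(1)}$ and $dv^{(1)}$.

In particular, the highest nonzero term of $\Omega_{pm}(V)$ is $\Lambda^{pm}V$,
in degree $pm$, while its highest nonzero cohomology is $\Lambda^mV^{(1)}$, in
degree $m$. This gives morphisms
\begin{equation}\label{eq:iotakappa}
\Lambda^{pm}V[-pm]\xrightarrow{\ \iota\ }\Omega_{pm}(V)
\xrightarrow{\ \kappa\ }\Lambda^mV^{(1)}[-m]
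\end{equation}
in the derived category of rational $GL(V)$-modules. Here $\iota$ is the
inclusion, and $\kappa$ is the unique morphism that induces the Cartier
isomorphism on $H^m$. Their composite is a class
\[ \delta_m\in\Ext^{m(p-1)}_{GL(V)}\bigl(\Lambda^{pm}V,\Lambda^mV^{(1)}\bigr). \]

Put $N_j=(\sigma^j)^*\Lambda^mV$. The wedge product identifies the dual of
$\Lambda^{pm}V$ with $\det^{-1}\otimes N_0$, because $pm+m=n$.
The pairing $(v,v')\mapsto v^\tp Jv'$ identifies $V^{(1)}$ with the dual of
$\sigma^*V$, and hence $\Lambda^mV^{(1)}$ with the dual of $N_1$.
We can thus rewrite $\delta_m$ as a class
\begin{equation}\label{eq:theta}
\theta_m\in H^{m(p-1)}\bigl(GL(V);\,\det{}^{-1}\otimes\Hom(N_1,N_0)\bigr).
\end{equation}
On $SL(V)$, the pullback $(\sigma^j)^*\theta_m$ has coefficients in
$\Hom(N_{j+1},N_j)$. Composition of linear maps then gives a cup product
\[
\Theta_m=\theta_m\cup\sigma^*\theta_m\cup\dots\cup(\sigma^{r-1})^*\theta_m
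\in H^{rm(p-1)}\bigl(SL(V);\,\Hom(N_r,N_0)\bigr).
\]

\begin{defn}
The representations $N_r$ and $N_0$ coincide on $\Gamma_m$, so the trace
$\Hom(N_r,N_0)\to k$ is $\Gamma_m$-equivariant. We define
\[ \chi_m=\tr_*\bigl(\Theta_m|_{\Gamma_m}\bigr)\in H^{rm(p-1)}(\Gamma_m). \]
\end{defn}

\begin{lemma}\label{lem:diag}
Conjugation by $\widehat\Gamma_m$ multiplies $\chi_m$ by a character of order $p+1$.
\end{lemma}
\begin{proof}
Repeat the construction on $\widehat\Gamma_m$, keeping the determinant
in~\eqref{eq:theta}. Since $\det\circ\,\sigma=\det^{-p}$, we find that $\chi_m$
is the restriction of a class in $H^*(\widehat\Gamma_m;\psi)$, where
\[ \psi=\prod_{j=0}^{r-1}\det{}^{-(-p)^j}=\det{}^{((-p)^r-1)/(p+1)}. \]
The determinant maps $\widehat\Gamma_m$ onto a cyclic group of order
$|(-p)^r-1|$, so $\psi$ has order $p+1$. A group acts trivially on its own
cohomology with any coefficients. Hence $\widehat\Gamma_m$ acts on the
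restricted class $\chi_m$ through $\psi^{-1}$.
\end{proof}

\section{Direct sums}\label{sec:sums}

The extension $\delta_m$ of a direct sum has many components. We show that only
one of them survives the passage to the trace.

\begin{prop}\label{prop:sum}
If $m=m'+m''$ with $m',m''\geq1$, then $\chi_m$ restricts to
$\pm\chi_{m'}\times\chi_{m''}$ on $\Gamma_{m'}\times\Gamma_{m''}$.
\end{prop}
\begin{proof}
Write $V=V'\oplus V''$ for the corresponding decomposition, and work
equivariantly for $SL(V')\times SL(V'')$. We have a decomposition of complexes
\[ \Omega_{pm}(V)=\bigoplus_{u}\Omega_u(V')\otimes\Omega_{pm-u}(V''), \]
and $\iota$ maps $\Lambda^uV'\otimes\Lambda^{pm-u}V''$ into the summand indexed
by $u$. This summand is acyclic if $p\nmid u$. If $u=p\ell$, its cohomology
vanishes above degree $m$, and in degree $m$ it is
$\Lambda^\ell V'^{(1)}\otimes\Lambda^{m-\ell}V''^{(1)}$.

A morphism from a complex with cohomology in degrees at most $m$ to a module
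placed in degree $m$ is determined by its effect on $H^m$. As the Cartier
isomorphism is multiplicative, the restriction of $\kappa$ to the summand
$u=p\ell$ is, up to sign, the tensor product of the maps $\kappa$ for $V'$ and
$V''$. The same holds for $\iota$. So the component of $\delta_m$ from
\[
\Lambda^uV'\otimes\Lambda^{pm-u}V''\quad\text{to}\quad
\Lambda^\ell V'^{(1)}\otimes\Lambda^{m-\ell}V''^{(1)}
\]
vanishes unless $u=p\ell$, and for $\ell=m'$ and $u=pm'$ it is
$\pm\delta_{m'}\times\delta_{m''}$.

Now decompose $N_j=\bigoplus_\ell N_j^\ell$, where
$N_j^\ell=(\sigma^j)^*(\Lambda^\ell V'\otimes\Lambda^{m-\ell}V'')$.
The wedge product pairs $\Lambda^uV'\otimes\Lambda^{pm-u}V''$ with
$N_0^{m'(p+1)-u}$. It follows that the component of $(\sigma^j)^*\theta_m$ in
$\Hom(N_{j+1}^{\ell_{j+1}},N_j^{\ell_j})$ vanishes unless
$\ell_j=m'(p+1)-p\ell_{j+1}$, that is, unless
\[ \ell_j-m'=-p\,(\ell_{j+1}-m'). \]

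The trace of $\Theta_m$ is a sum over sequences $\ell_0,\dots,\ell_r$ with
$\ell_r=\ell_0$. A sequence that contributes must satisfy
$\ell_0-m'=(-p)^r(\ell_0-m')$, so all its terms equal $m'$.
The contribution of this sequence is the trace of
\[ \prod_{j=0}^{r-1}\pm(\sigma^j)^*(\theta_{m'}\times\theta_{m''})
=\pm\,\Theta_{m'}\times\Theta_{m''}. \]
The trace of a tensor product of linear maps is the product of their traces,
which proves the formula.
\end{proof}

\section{Heisenberg groups}\label{sec:heis}

In this section $m=1$, so $V$ has the basis $e,w_1,\dots,w_{p-1},f$.
We will show that the trace defining $\chi_1$ reduces on $\bH$ to a single
matrix entry. The following calculation ensures that this entry is nonzero.

Let $\mathfrak e$ be the abelian Lie subalgebra of $\operatorname{Lie}\bH$ with
basis $X_1,\dots,X_{p-1}$, where $X_i$ sends $w_i$ to $e$ and kills the other
basis vectors. Let $\xi_1,\dots,\xi_{p-1}$ be the dual basis. The vector
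\[ \omega=e\wedge w_1\wedge\dots\wedge w_{p-1}\in\Lambda^pV \]
is fixed by $\bH$. Restricting $\delta_1$ to the line that it spans gives a
class $\delta_1(\omega)\in H^{p-1}(\bH;V^{(1)})$.

\begin{lemma}\label{lem:lie}
The class $\delta_1(\omega)$ is nonzero.
\end{lemma}
\begin{proof}
Regarding rational $\bH$-modules as $\mathfrak e$-modules is an exact functor,
so it suffices to show that the image of the class in the Lie algebra
cohomology $H^{p-1}(\mathfrak e;V^{(1)})$ is nonzero. Since $\mathfrak e$ is
abelian and acts trivially on $V^{(1)}$, this group is
$\Lambda^{p-1}(\xi_1,\dots,\xi_{p-1})\otimes V^{(1)}$.

The hypercohomology of $\mathfrak e$ with coefficients in $\Omega(V)$ is
computed by the graded commutative algebra
$\Lambda(\xi_1,\dots,\xi_{p-1})\otimes\Omega(V)$ with differential
\[ D=d+\partial,\qquad \partial=\sum_i\xi_iX_i. \]
We have $De=de$ and $Dw_i=dw_i+\xi_ie$. Write
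\[ y=\prod_{i=1}^{p-1}(dw_i+\xi_ie)=y_0+\dots+y_{p-1}, \]
where $y_j$ has degree $j$ in the $\xi_i$, and put $z_j=de\cdot y_j$.
Since $y_j$ is $e^j$ times an expression in the $\xi_i$ and $dw_i$, we have
\[ d(ey_j)=(j+1)z_j. \]
Also $D(ey)=de\cdot y$, because $Dy=0$. Taking the terms of degree $j+1$ in the
$\xi_i$ gives $d(ey_{j+1})+\partial(ey_j)=z_{j+1}$, and therefore
\[ D(ey_j)=(j+1)(z_j-z_{j+1}),\qquad 0\leq j\leq p-2. \]
The coefficients $j+1$ are invertible. So the cocycle $z_0=\iota(\omega)$ is
cohomologous, within the subcomplex of total degree $p$, to
\[ z_{p-1}=\pm\,\xi_1\cdots\xi_{p-1}\,e^{p-1}de. \]
The Cartier isomorphism sends $e^{p-1}de$ to $e^{(1)}$. Thus $\kappa$ takes this
class to $\pm\xi_1\cdots\xi_{p-1}\otimes e^{(1)}$, which is nonzero.
\end{proof}

Let $T$ be the diagonal torus of $SL(V)$. The restriction of $\theta_1$ to
$\bH$ is $T$-invariant. Taking $T$-invariants is exact, so this restriction is
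represented by a normalized $T$-equivariant polynomial cocycle
\[ \vartheta\colon\bH^{p-1}\longrightarrow\Hom(N_1,N_0). \]
Both $N_0$ and $N_1$ have underlying vector space $V$. We view $\vartheta$ as a
matrix with entries $\vartheta_{v,v'}$, indexed by basis vectors $v$ of $N_0$
and $v'$ of $N_1$.

We measure weights with respect to the subgroup
$S=\{\diag(t,1,\dots,1,t^{-1})\}$ of $T$. The basis vectors have weights
\[ s(e)=1,\qquad s(w_i)=0,\qquad s(f)=-1. \]
Under conjugation, the coordinates $a_i$ and $b_i$ of $\bH$ have weight $1$, and
$c$ has weight $2$. Since $\sigma$ acts on $S$ by $t\mapsto t^p$, composing a
polynomial with $\sigma$ multiplies its weight by $p$. We note two facts.
\begin{enumerate}[(a)]
\item \label{w:eq} By equivariance, $\vartheta_{v,v'}$ is homogeneous of weight
$s(v)-p\,s(v')$.
\item \label{w:norm} By normalization, every monomial in $\vartheta_{v,v'}$
involves each of the $p-1$ arguments. So a nonzero entry has weight at least $p-1$.
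\end{enumerate}

\begin{lemma}\label{lem:entry}
The entry $\mu=\vartheta_{f,f}$ is a cocycle with trivial coefficients. Its
class in $H^{p-1}(\bH)$ is $\gamma\,b_1\cdots b_{p-1}$ for some $\gamma\in k^\times$.
\end{lemma}
\begin{proof}
By~(\ref{w:eq}) the weight of $\mu$ is exactly $p-1$. Hence each of its
monomials contains a single coordinate, an $a_i$ or a $b_i$, from each argument.

To see which coordinates occur, write $\varepsilon_v$ for the character of $T$
on the basis vector $v$. The $T$-weight of $\mu$ is
\[ \varepsilon_f+p\,\varepsilon_e=\sum_{i=1}^{p-1}(\varepsilon_e-\varepsilon_{w_i}). \]
The weights $\varepsilon_e-\varepsilon_{w_i}$ of the $b_i$ are linearly
independent, and the weight $\varepsilon_{w_i}-\varepsilon_f$ of $a_i$ involves
$\varepsilon_f$ with coefficient $-1$. So no $a_i$ occurs, and each $b_i$ occurs
once. Thus $\mu$ is a linear combination of the cup products of
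$b_1,\dots,b_{p-1}$ taken in various orders. By graded commutativity, its class
is $\gamma\,b_1\cdots b_{p-1}$ for some $\gamma\in k$.

Wedging with $\omega$ extracts the coefficient of $f$, up to sign. Hence
$\pm\delta_1(\omega)$ is represented by the row of $\vartheta$ indexed by $f$,
regarded as a cochain with values in $N_1^*=V^{(1)}$. By~(\ref{w:eq}), the
entries $\vartheta_{f,v'}$ with $v'\neq f$ have negative weight and vanish.
The row is therefore $\mu\cdot e^{(1)}$. So $\pm\delta_1(\omega)$ is the image
of $[\mu]$ under the inclusion $ke^{(1)}\subset V^{(1)}$, and
Lemma~\ref{lem:lie} gives $\gamma\neq0$.
\end{proof}

\begin{prop}\label{prop:heis}
The restriction of $\chi_1$ to $\Gamma_1\cap\bH$ is
\[ \gamma^r\prod_{j=0}^{r-1}(\sigma^j)^*(b_1\cdots b_{p-1}). \]
\end{prop}
\begin{proof}
On $\bH$, the class $\Theta_1$ is represented by the cochain
\[
\Phi(g_1,\dots,g_{r(p-1)})=\prod_{j=0}^{r-1}
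\sigma^j(h_j)\;
\vartheta\bigl(\sigma^jg_{j(p-1)+1},\dots,\sigma^jg_{(j+1)(p-1)}\bigr)\;
\sigma^{j+1}(h_j)^{-1},
\]
where $h_j=g_1\cdots g_{j(p-1)}$ and the product is a product of matrices.
This cochain is $S$-equivariant with values in $\Hom(N_r,N_0)$. Its diagonal
entry $\Phi_{v,v}$ is therefore homogeneous of weight $(1-q)s(v)$. This number
is at most $q-1$, with equality only for $v=f$.

Expand the product, writing each of the matrices $\sigma^j(h_j)$ and
$\sigma^{j+1}(h_j)^{-1}$ as the identity plus a matrix whose entries have
positive weight. By~(\ref{w:norm}), the nonzero entries of
$\vartheta\circ\sigma^j$ have weight at least $p^j(p-1)$. So every nonzero term
of the expansion has weight at least
\[ \sum_{j=0}^{r-1}p^j(p-1)=q-1. \]
Equality requires that we use the identity part of each of those matrices, and
an entry of $\vartheta$ of weight exactly $p-1$ in each factor.

Comparing the two bounds, $\Phi_{v,v}=0$ for $v\neq f$. The only terms of
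$\Phi_{f,f}$ are products of the entries
$\vartheta_{v_j,v_{j+1}}\circ\sigma^j$ with $v_0=v_r=f$ and
\[ s(v_j)-p\,s(v_{j+1})=p-1\qquad\text{for all }j. \]
Starting from $s(v_0)=-1$, these equations force $v_j=f$ for all $j$. Hence
\[ \tr\Phi=\mu\cup\sigma^*\mu\cup\dots\cup(\sigma^{r-1})^*\mu. \]
On $\Gamma_1\cap\bH$ this cochain represents $\chi_1$, and
Lemma~\ref{lem:entry} gives the formula.
\end{proof}

This completes the proof of Theorem~\ref{thm:props}.

\section{Linear and unitary groups}\label{sec:main}

We detect stable classes on tori, by the following standard criterion.
We identify $H^*(G)$ with $H^*(G;\F_p)\otimes k$.

\begin{lemma}\label{lem:torus}
Let $G$ be a finite group and $\alpha\in H^d(G)$. If $h^*\alpha\neq0$ for some
homomorphism $h\colon\Z^d\to G$, then the image of $\alpha$ in
$H_s^d(G)\otimes k$ is nonzero.
\end{lemma}
\begin{proof}
The absolute Galois group of $\C((t_1))\cdots((t_d))$ is $\widehat\Z^d$.
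The homomorphism $h$ extends continuously to $\widehat\Z^d$, and the inclusion
$\Z^d\subset\widehat\Z^d$ induces an isomorphism on mod $p$ cohomology.
So $h^*$ kills every negligible class.
\end{proof}

\begin{remark}\label{rk:centre}
Let $Z\leq G$ be central of order prime to $p$. Inflation is an isomorphism
$H^*(G/Z;\F_p)\to H^*(G;\F_p)$, and it takes negligible classes to negligible
classes. It therefore induces a surjection $H_s^*(G/Z)\to H_s^*(G)$.
The centres of our matrix groups have order prime to $p$, so it is enough to
prove Theorems~\ref{intro1}--\ref{intro3} for the matrix groups themselves.
\end{remark}

Next we describe the tori to be used. Put $d=r(p-1)$, and fix a homomorphism
\[ x=(x_1,\dots,x_{p-1})\colon\Z^d\longrightarrow\F_q^{p-1} \]
that sends the standard basis to a basis over $\F_p$.

\begin{defn}
A homomorphism $h\colon\Z^d\to\Gamma_1\cap\bH$ is \emph{standard} if, for every
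$i$, both $a_i\circ h$ and $b_i\circ h$ are nonzero scalar multiples of $x_i$.
\end{defn}

\begin{prop}\label{prop:standard}
Let $h_1,\dots,h_m$ be standard homomorphisms. Then $\chi_m$ pulls back to a
nonzero class along
\[ h_1\times\dots\times h_m\colon\Z^{md}\longrightarrow\Gamma_1^m\leq\Gamma_m. \]
\end{prop}
\begin{proof}
By Theorem~\ref{thm:props}(\ref{p:sum}) and the K\"unneth formula, we may assume
$m=1$. Write $h=h_1$, and let $x_i^{[j]}\colon\Z^d\to k$ be the homomorphism
$z\mapsto x_i(z)^{p^j}$. By~\eqref{eq:sigmaH}, the homomorphism
$b_i\circ\sigma^j\circ h$ is a nonzero scalar multiple of $x_i^{[j]}$.
Theorem~\ref{thm:props}(\ref{p:heis}) then shows that $h^*\chi_1$ is a nonzero
scalar multiple of
\[ \prod_{j=0}^{r-1}\prod_{i=1}^{p-1}x_i^{[j]}. \]
The $r$ embeddings of $\F_q$ in $k$ are linearly independent. Hence the $d$
classes $x_i^{[j]}$ form a basis of $H^1(\Z^d)$, and their product is a nonzero
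element of $H^d(\Z^d)=\Lambda^dH^1(\Z^d)$.
\end{proof}

To construct standard homomorphisms, we use the multiplication rule
\[ u(b,a,c)\,u(b',a',c')=u(b+b',\,a+a',\,c+c'+ba'). \]
It shows that, for a fixed symmetric matrix $B$, all the elements
$u(-a^\tp B,a,c)$ commute with one another.

\begin{thm}\label{thm:main}
For all $m\geq1$, the image of $\chi_m$ in $H_s^{rm(p-1)}(\Gamma_m)\otimes k$
is nonzero, and
\[ \dim_{\F_p}H_s^{rm(p-1)}(\Gamma_m)\geq2. \]
\end{thm}
\begin{proof}
We claim that for each $a\in\F_q^{p-1}$ there is a $c$ such that
$u(-a^\tp,a,c)\in\Gamma_1$. If $r$ is even, take $c=0$. If $r$ is odd, the
condition for this matrix to be unitary is
\[ c\in\F_{q^2},\qquad c+c^q=-a^\tp a, \]
and it can be met because the trace $\F_{q^2}\to\F_q$ is onto.

Choose such a matrix for the image under $x$ of each basis vector of $\Z^d$.
These matrices commute, so they define a standard homomorphism.
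Proposition~\ref{prop:standard} and Lemma~\ref{lem:torus} now give the first claim.

Automorphisms of a group preserve its negligible classes, so
$\widehat\Gamma_m$ acts on the $\F_p$-vector space $H_s^{rm(p-1)}(\Gamma_m)$.
By Theorem~\ref{thm:props}(\ref{p:diag}), some element of $\widehat\Gamma_m$
has a primitive $(p+1)$-st root of unity as an eigenvalue on this space.
Such a root of unity does not lie in $\F_p$, so the dimension is at least two.
\end{proof}

\begin{cor}
For every prime power $q=p^r$, infinitely many finite simple groups of Lie type
over $\F_q$ have nonzero stable cohomology in positive degree at the prime $p$.
The degrees that occur are unbounded. \qed
\end{cor}

\section{Orthogonal groups}\label{sec:orth}

For odd $p$, the tori of the previous section can be chosen inside an
orthogonal group of either type.

\begin{thm}\label{thm:orth}
Let $p$ be odd and $n=m(p+1)$. For both signs,
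$H_s^{rm(p-1)}(\Omega_n^\pm(q))\neq0$.
\end{thm}
\begin{proof}
For $\nu\in\F_q^\times$, let $J_\nu$ be the symmetric matrix obtained from $J$
by changing the diagonal entry at $w_1$ in the first block from $1$ to $\nu$.
Let $\Omega\leq SL_n(q)$ be the kernel of the spinor norm in the special
orthogonal group of $J_\nu$. As $\nu$ varies, the discriminant takes both
values modulo squares, so $\Omega$ takes both types.

We embed $\Omega$ in $\Gamma_m$ by $g\mapsto\tau g\tau^{-1}$ for a diagonal
matrix $\tau$. If $r$ is even, take $\tau=1$. If $r$ is odd, choose
$\lambda\in\F_{q^2}$ with $\lambda^{q+1}=\nu$. Let $\tau$ multiply the vector
$w_1$ of the first block by $\lambda$ and fix the other basis vectors. Then
$(\tau^{(q)})^\tp J\tau=J_\nu$, so $\tau\Omega\tau^{-1}$ preserves the Hermitian
form $J$.

In each block, let $B$ be the restriction of $J_\nu$ to the span of the $w_i$.
This is an invertible diagonal matrix. The matrices
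\[ u\bigl(-a^\tp B,\ a,\ -\tfrac12a^\tp Ba\bigr),\qquad a\in\F_q^{p-1}, \]
commute and preserve the form. They have odd order, so they lie in $\Omega$.
Substituting $a=x(z)$ defines a homomorphism from $\Z^d$ to each block of
$\Omega$. Conjugation by $\tau$ rescales the coordinates $a_i$ and $b_i$, so it
turns these into standard homomorphisms.

By Proposition~\ref{prop:standard}, the restriction of $\chi_m$ to $\Omega$
pulls back nontrivially to $\Z^{md}$. Lemma~\ref{lem:torus} finishes the proof.
\end{proof}

\section{Linear groups over arbitrary finite fields}\label{sec:transfer}

Theorem~\ref{thm:main} gives linear examples only when $q$ is a square.
For the remaining fields we transfer a class from a parabolic subgroup and
evaluate it on an elementary abelian subgroup by counting invariant subspaces.
This technique is due to Sprehn~\cite{Sprehn} and to Lahtinen and
Sprehn~\cite{LS}. That $H^{p-2}(SL_{p-1}(p))$ is nonzero for $p\geq5$ was already
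known~\cite{BNP}; the point here is that the class we obtain is not negligible.

\begin{thm}\label{thm:transfer}
Let $n=\max\{2,p-1\}$. Then $H_s^{r(n-1)}(SL_n(q))\neq0$.
\end{thm}
\begin{proof}
Let $G=SL_n(q)$, and let $P$ be the stabilizer of a line $\ell\subset\F_q^n$.
Let $\lambda$ be the character by which $P$ acts on $\ell$, and let
\[ E=\Hom_{\F_q}(\F_q^n/\ell,\ell) \]
be the unipotent radical of $P$. Put $M=k\otimes_{\F_q}E$.
A Levi decomposition of $P$ gives a crossed homomorphism $P\to E$ extending the
identity of $E$, and hence a class $y\in H^1(P;M)$. The $(n-1)$-st cup power of
$y$ maps to a class
\[ \eta\in H^{n-1}(P;\Lambda^{n-1}M)=H^{n-1}(P;\lambda^n). \]
If $y_1,\dots,y_{n-1}\colon E\to\F_q$ are linear coordinates, then $\eta$
restricts on $E$ to a nonzero scalar times $(n-1)!\,y_1\cdots y_{n-1}$.
The factorial is invertible because $n\leq p$.

Let $\zeta$ be the product of the Frobenius twists
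$\eta^{(0)},\dots,\eta^{(r-1)}$. Its coefficient character is
$\lambda^{n(q-1)/(p-1)}$, which is trivial because $p-1$ divides $n$. So
$\zeta\in H^{r(n-1)}(P)$. Its restriction to $E$ is a nonzero scalar times the
product of the $r(n-1)$ homomorphisms $y_i^{[j]}\colon E\to k$, which form a
basis of $H^1(E)$.

The double coset formula writes $\res^G_E\cores_P^G\zeta$ as a sum over the
orbits of $E$ on the lines in $\F_q^n$. An orbit with stabilizer $E'\neq E$
contributes a transfer from $E'$ to $E$. This transfer is zero, because
$H^*(E)\to H^*(E')$ is onto and $p$ divides $[E:E']$. The only line fixed by $E$
is $\ell$. Hence
\[ \res^G_E\cores_P^G\zeta=\res^P_E\zeta. \]
This class pulls back nontrivially along any surjection $\Z^{r(n-1)}\to E$, and
Lemma~\ref{lem:torus} applies.
\end{proof}

\begin{remark}\label{rk:open}
Three questions are not settled here.
First, we obtain no classes in large rank for $SL_n(p^r)$ with $r$ odd, for
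$SU_n(p^r)$ with $r$ even, for symplectic groups, or for orthogonal groups in
characteristic two.
Second, we give only lower bounds for the stable cohomology.
Third, all our classes have nonzero restriction to the stable cohomology of an
abelian subgroup, so they are ramified. They therefore do not contradict
Bogomolov's conjecture that finite simple groups have trivial unramified
cohomology~\cite{BPT}. They do show that, at the defining prime, the conjecture
cannot be proved in large rank by showing that the stable cohomology vanishes.
\end{remark}

\end{document}
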